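\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{\it Remark}[section]
\newtheorem{example}{\it Example}[section]
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\PC}{\Psi^{\mathrm{c}}}
\newcommand{\PS}{\Psi^{\mathrm{s}}}
\newcommand{\ZC}{Z^{\mathrm{c}}}
\newcommand{\ZS}{Z^{\mathrm{s}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lp}[1]{\text{\texttt{#1}}}
\newcommand{\tile}[1]{\begin{tikzpicture}[baseline=5pt,scale=0.6]
\draw[gray] (0,0) rectangle (1,1); \draw[very thick] #1; \end{tikzpicture}}

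\title{On fused boundary operators and positivity\\ of the Temperley--Lieb qKZ polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the minimal polynomial solutions of the Temperley--Lieb quantum Knizhnik--Zamolodchikov equation, on the cylinder and on the reflecting strip, through fused bulk and boundary operators of the Baxterized Hecke algebra. At the homogeneous point each component becomes a sum of powers of the loop weight. This proves the positivity conjectures of Di Francesco and of Kasatani and Pasquier for these two geometries. It also gives a correspondence of Razumov--Stroganov type between alternating sign matrices and link patterns which holds for every loop weight and extends to arbitrary spectral parameters.
\end{abstract}

\section{Introduction}

Integers that count alternating sign matrices were noticed in the ground states of the $O(1)$ loop model twenty-five years ago \cite{BGN}. Razumov and Stroganov \cite{RS} proposed that each component of the periodic ground state counts the fully packed loop configurations with a given link pattern. This was proved by Cantini and Sportiello \cite{CS1}, who later included one spectral parameter \cite{CS2}. The loop model, however, has many more parameters than these theorems see. It admits a spectral parameter at every site \cite{DZ1}, and its ground state deforms to any loop weight $\tau$ as a polynomial solution of the quantum Knizhnik--Zamolodchikov (qKZ) equation, both on the cylinder \cite{Pas,DZ2} and on the strip with reflecting boundaries \cite{DF1,DZ4,GP}. In 2006 Di Francesco \cite{DF2,DF3}, for both geometries, and Kasatani and Pasquier \cite{KP}, for the periodic one, conjectured that at the homogeneous point all components are polynomials in $\tau$ with non-negative integer coefficients.

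Much has been learned about these polynomials since then. Constant term formulas were found in \cite{DZ3,DZ4} and factorized expressions in \cite{GP}. The sum of the components, several partial sums and some families of individual components were identified with weighted enumerations of plane partitions or lattice paths \cite{DZ3,Zei,DZ4,GPZ,FZ}. The formulas for a general component involve cancellations, and to our knowledge its positivity has remained open. So has the problem of finding the weight $\tau$, or the full set of spectral parameters, on the side of alternating sign matrices. Our aim is to solve both problems. We attach to each alternating sign matrix $A$ a link pattern $\pi(A)$, by a local rule different from that of fully packed loops, together with two non-negative integers $\nu(A)$ and $\ell(A)$. We then prove that the homogeneous solution on the cylinder of perimeter $2n$ is
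\begin{equation*}
\sum_{A\in\ASM_n}\tau^{\nu(A)+\ell(A)}\,\pi(A).
\end{equation*}
We prove formulas of the same kind for the strip of every width. For even width the sum is over vertically symmetric matrices.

Our operators have the form of those in the work of Babichenko and Regelskis \cite{BR}, which builds on \cite{Che,Skl,Isa}. There, rectangular and triangular products of Baxterized generators and boundary elements are treated as single fused operators, and their exchange relations are derived in the Hecke algebra itself. These relations can therefore be used in any module. We use the simplest of them in a module which is larger than that of the loop model and does not factor through the Temperley--Lieb quotient. It has empty sites, on which the generators act by $\tau$. The qKZ solutions turn out to be matrix elements of the fused operators, and the homogeneous point is the point at which every Baxterized factor degenerates to a multiple of a fusion projector. No minus sign survives there.

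Several other ingredients are borrowed. The module is a diagrammatic form of the $U_q(gl(2|1))$ Perk--Schultz representation \cite{PS}. The closest precedent we know is the use of domain wall partition functions of coloured paths by Garbali and Zinn-Justin \cite{GZ} and by Knutson and Zinn-Justin \cite{KZ}, who compute polynomials indexed by permutations and related to the Brauer loop model and the commuting scheme. Our interpolation arguments follow Korepin \cite{Kor} and, for a reflecting end, Tsuchiya \cite{Tsu} and Kuperberg \cite{Kup}. The pictures that we draw on an alternating sign matrix are its bumpless pipe dreams \cite{Wei}, with each crossing replaced by a Temperley--Lieb generator.

Section 2 introduces the Hecke module and collects what we need about the qKZ solutions. Section 3 obtains the solution on the cylinder from a fused Yang--Baxter operator, and Section 4 obtains the solution on the strip from a fused boundary operator. The positivity theorems and their consequences are in Section 5. Small cases are worked out in Appendix A, and Appendix B lists the notation.

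\section{Preliminaries}

Throughout, $q$ is an indeterminate and
\begin{equation}
[u]=\frac{q^u-q^{-u}}{q-q^{-1}},\qquad \tau=[2]=q+q^{-1}.
\end{equation}
Spectral parameters are written additively, and a function of $u$ means a rational function of $q^u$. We say that a function has \emph{width $d$} in $u$ if it is a linear combination of $q^{du},q^{(d-2)u},\ldots,q^{-du}$. A function of width $d$ is zero as soon as it vanishes at $d+1$ points with distinct values of $q^{2u}$.

\subsection{Baxterized Hecke algebra and dilute link patterns}

We present the Hecke algebra by generators $U_i$ with relations
\begin{equation}\label{hecke}
U_i^2=\tau U_i,\qquad U_iU_{i+1}U_i-U_i=U_{i+1}U_iU_{i+1}-U_{i+1},\qquad U_iU_j=U_jU_i\quad(|i-j|>1).
\end{equation}
It is standard that the Baxterized elements $X_i(u)=[1-u]+[u]\,U_i$ satisfy
\begin{equation}\label{YBE}
X_i(u)X_{i+1}(u+v)X_i(v)=X_{i+1}(v)X_i(u+v)X_{i+1}(u),\qquad X_i(u)X_i(-u)=[1+u][1-u].
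\end{equation}
Up to a scalar they are the elements of \cite{BR}, with $\sigma_i=q-U_i$ and $x=q^{2u}$.

A \emph{link pattern} of size $2n$ is a pairing of the sites $1,\ldots,2n$ by non-crossing arches. A link pattern of size $2n-1$ is obtained from one of size $2n$ by deleting site $1$, so that its partner becomes unpaired, and renumbering. Let $\cL_N$ be the $\QQ(q)$-span of the link patterns of size $N$. The Temperley--Lieb generator $e_i$ multiplies a pattern by $\tau$ if it contains the arch $(i,i+1)$. Otherwise it joins the two lines ending at $i$ and $i+1$ to each other and creates the arch $(i,i+1)$. The module $\cL_N$ is irreducible (see e.g.\ \cite{RSA}).

In a \emph{dilute link pattern} every site is either empty or occupied, and the occupied sites are paired by non-crossing arches. Let $\cD_N$ be their span, so that $\cL_{2n}\subset\cD_{2n}$. If exactly one of the sites $i,i+1$ is occupied, let $p_i$ move the end of the arch to the other one. Define
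\begin{equation}\label{Udef}
U_i=\begin{cases}
e_i&\text{if $i$ and $i+1$ are both occupied},\\
p_i+q&\text{if only $i$ is occupied},\\
p_i+q^{-1}&\text{if only $i+1$ is occupied},\\
\tau&\text{if $i$ and $i+1$ are both empty}.
\end{cases}
\end{equation}

\begin{prop}
The operators \eqref{Udef} satisfy the relations \eqref{hecke} on $\cD_N$.
\end{prop}
\begin{proof}
Only the cubic relation needs a comment. It is clear when its three sites are all occupied or all empty. Suppose that exactly one is empty. Write $|k\rangle$, $k=1,2,3$, for its position, and $e$ for the Temperley--Lieb generator on the other two sites. Using $e^2=\tau e$, one finds that both sides send $|k\rangle$ to $q^{k-3}e\,(|1\rangle+q|2\rangle+q^2|3\rangle)$. If exactly one site is occupied, the calculation is the same with $q^{-1}$ and $\tau$ in place of $q$ and $e$.
\end{proof}

In the four cases of \eqref{Udef} the element $X_i(u)$ acts as $[1-u]+[u]e_i$, $\;q^{u}+[u]p_i$, $\;q^{-u}+[u]p_i$ and $[1+u]$. The powers of $q$ can be removed. Let $g_i(a)$ multiply a pattern by $q^a$ if site $i$ is empty and by $1$ otherwise, and put $R_i(a-b)=g_i(-b)g_{i+1}(-a)X_i(a-b)g_i(a)g_{i+1}(b)$. Then
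\begin{equation}\label{Rdef}
R_i(u)=\begin{cases}
[1-u]+[u]\,e_i&\text{if both sites are occupied},\\
1+[u]\,p_i&\text{if one site is occupied},\\
[1+u]&\text{if both sites are empty}.
\end{cases}
\end{equation}
The factors $g$ cancel along internal lines, so the operators $R_i(u)$ also satisfy \eqref{YBE}. Note that $R_i(0)=1$.

Let $\xi$ be a further parameter. The boundary element $K(u)$ multiplies a pattern by $[\xi+u]$ if site $1$ is occupied, and by $[\xi-u]$ if it is empty. It satisfies the reflection equation
\begin{equation}\label{RE}
R_1(u-v)K(u)R_1(u+v)K(v)=K(v)R_1(u+v)K(u)R_1(u-v).
\end{equation}
Indeed, if sites $1$ and $2$ are both occupied or both empty, all factors commute. Otherwise \eqref{RE} is an identity of $2\times2$ matrices. Its diagonal entries agree, and its off-diagonal entries agree because $[\xi+u][\xi\pm v]-[\xi-u][\xi\mp v]=[2\xi][u\pm v]$.

We need three more symbols. The pattern $\Omega_n$ consists of $n$ empty sites. The map $\vp_i$ inserts two new sites in the positions $i,i+1$ and joins them by an arch. The map $\ve_i$ deletes site $i$ if it is empty, and gives zero if it is occupied. From \eqref{Rdef} we read off
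\begin{equation}\label{local}
\ve_i\,\ve_{i+1}\,R_i(u)=[1+u]\,\ve_i\,\ve_{i+1},\qquad\quad \ve_{i+1}\,R_i(u)\,\vp_{i+1}=[u]\,\vp_i\,\ve_i .
\end{equation}

\subsection{Polynomial solutions of the qKZ equation}

An $\cL_N$-valued function $\Psi(u_1,\ldots,u_N)$ satisfies the \emph{exchange relations} if, for $1\le i<N$,
\begin{equation}\label{exch}
R_i(u_i-u_{i+1})\,\Psi=[1+u_i-u_{i+1}]\;s_i\Psi ,
\end{equation}
where $s_i$ interchanges $u_i$ and $u_{i+1}$. Put $m=\lfloor N/2\rfloor$, and let $\pi_0$ be the pattern with the nested arches $(i,2m+1-i)$, $1\le i\le m$. Set
\begin{align}
\Delta_N&=\prod_{1\le i<j\le m}[1+u_i-u_j]\prod_{m<i<j\le N}[1+u_i-u_j],\\
\Delta'_N&=\prod_{1\le i<j\le m}[1-u_i-u_j]\prod_{m<i<j\le N}[2-u_i-u_j].
\end{align}
We quote the existence of the two vectors studied in this paper.
\begin{itemize}
\item[(c)] For even $N$ there is a Laurent polynomial solution $\PC_N$ of \eqref{exch} whose $\pi_0$-component is $\Delta_N$ \cite{Pas,DZ2,DZ3}.
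\item[(s)] For every $N$ there is a Laurent polynomial solution $\PS_N$ of \eqref{exch} whose $\pi_0$-component is $\Delta_N\Delta'_N$, and it is invariant under $u_1\mapsto-u_1$ \cite{DF1,DZ4,GP}.
\end{itemize}
These are the minimal solutions of the level one qKZ equation on the cylinder and on the strip. The remaining equations, namely the cyclic covariance of $\PC_N$ and the invariance of $\PS_N$ under $u_N\mapsto3-u_N$, will not be used. Most of the references work with the variables $z_i=q^{2u_i}$, include an overall monomial, and have $-q$ in place of our $q$.

The positivity conjectures of \cite{DF2,DF3,KP} state that \emph{all components of $\PC_N(0,\ldots,0)$ and of $\PS_N(0,\ldots,0)$ are polynomials in $\tau$ with non-negative integer coefficients}.

The next two propositions are known. We prove them in order to fix the normalizations.

\begin{prop}\label{prop:unique}
Let $\Psi$ satisfy \eqref{exch}. If its $\pi_0$-component is zero, then $\Psi=0$. If its $\pi_0$-component has width $d$ in every $u_i$, then so do all its components.
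\end{prop}
\begin{proof}
With $z_i=q^{2u_i}$, the relation \eqref{exch} reads
\begin{equation}
e_i\Psi=\frac{(qz_i-q^{-1}z_{i+1})\,s_i\Psi-(qz_{i+1}-q^{-1}z_i)\,\Psi}{z_i-z_{i+1}} .
\end{equation}
The numerator is antisymmetric in $z_i,z_{i+1}$. Hence the operation on the right preserves the space $P$ of scalar functions of width $d$ in every variable. It also preserves $P=0$. In both cases the linear forms $\lambda$ on $\cL_N$ with $\lambda(\Psi)\in P$ make up a non-zero submodule of the dual of $\cL_N$. By irreducibility it is the whole dual.
\end{proof}

In particular, $\PC_{2n}$ has width $n-1$ and $\PS_{2n}$ has width $2n-2$ in each variable. For $v=(v_1,\ldots,v_{2n-2})$ and $1\le i\le 2n-1$ put
\begin{equation}
F_i=\prod_{k<i}[1+v_k-t]\prod_{k\ge i}[2+t-v_k],\qquad\quad F'=\prod_{k}[1-t-v_k].
\end{equation}

\begin{prop}\label{prop:rec}
At the point
\begin{equation}\label{spec}
(u_1,\ldots,u_{2n})=(v_1,\ldots,v_{n-1},\,t,\,t+1,\,v_n,\ldots,v_{2n-2})
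\end{equation}
we have $\PC_{2n}=F_n\,\vp_n\PC_{2n-2}(v)$ and $\PS_{2n}=F_nF'\,\vp_n\PS_{2n-2}(v)$.
\end{prop}
\begin{proof}
Let $\Psi$ be either vector, and place the pair $t,t+1$ in the positions $i,i+1$. By \eqref{exch} the specialized vector is killed by $R_i(-1)=\tau-e_i$, so it has the form $\vp_i\Psi^{(i)}$. The relations $e_{i-1}\vp_i=\vp_{i-1}$, $e_i\vp_{i-1}=\vp_i$ and $e_i\vp_i=\tau\vp_i$ give
\begin{equation}
R_i(a-1)R_{i-1}(a)\,\vp_i=[a][2-a]\,\vp_{i-1}.
\end{equation}
Take $a=v_{i-1}-t$ and apply \eqref{exch} twice. The result is $[2-a]\Psi^{(i)}=[1+a]\Psi^{(i-1)}$, so $\Psi^{(i)}/F_i$ does not depend on $i$. The choice $i=1$ shows that this vector satisfies the exchange relations in $v$. The choice $i=n$ shows that its $\pi_0$-component is $\Delta_{2n-2}(v)$ on the cylinder and $F'\Delta_{2n-2}(v)\Delta'_{2n-2}(v)$ on the strip. As $F'$ is symmetric in $v$, Proposition \ref{prop:unique} completes the proof.
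\end{proof}

\section{Fused Yang--Baxter operators and the cylinder}\label{sec:3}

From now on the two halves of the variables $u_1,\ldots,u_{2n}$ play different roles, and we write
\begin{equation}\label{xw}
x_i=u_i,\qquad w_j=1-u_{n+j}\qquad(1\le i,j\le n).
\end{equation}
Consider the ordered product
\begin{equation}\label{Mdef}
M_n(w)=R_1(w+x_1)R_2(w+x_2)\cdots R_n(w+x_n),
\end{equation}
and let $M^{(k)}_n(w)$ be the same product with each $R_i$ replaced by $R_{i+k}$. These operators satisfy
\begin{align}
R_{i+1}(x_i-x_{i+1})\,M_n(w)&=\big(s_iM_n(w)\big)\,R_i(x_i-x_{i+1})\qquad(i<n),\label{fYBE1}\\
M_n^{(1)}(w)\,M_n(w')\,R_{n+1}(w'-w)&=R_1(w'-w)\,M_n^{(1)}(w')\,M_n(w).\label{fYBE2}
\end{align}
The first is a single use of \eqref{YBE}. The second is a fused Yang--Baxter equation \cite[Proposition 3.1]{BR}. To obtain it, write $M_n^{(1)}(w)M_n(w')$ as the ordered product of the pairs $R_{i+1}(w+x_i)R_i(w'+x_i)$ and move the last factor through one pair at a time.

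We define a row operator, which adds one site to a pattern, and its product over $n$ rows:
\begin{equation}\label{ZC}
C_n(w)=\ve_1\,M_n(w)\,\vp_{n+1},\qquad\quad \ZC_n=C_n(w_1)\,C_n(w_2)\cdots C_n(w_n)\,\Omega_n .
\end{equation}
Each row raises the number of occupied sites by two, so $\ZC_n$ takes values in $\cL_{2n}$. Collecting the maps $\ve$ on the left and the maps $\vp$ on the right gives
\begin{equation}
\ZC_n=\ve_1^{\,n}\;Y\,(\Omega_n\otimes\pi_0),\qquad Y=M_n^{(n-1)}(w_1)\cdots M_n^{(1)}(w_{n-1})\,M_n(w_n),
\end{equation}
where $\pi_0$ has size $2n$ and $\otimes$ is juxtaposition. Here $Y$ is the rectangular fused operator of \cite[Section 4]{BR}.

\begin{thrm}\label{thm:cyl}
For all $n\ge0$ we have $\ZC_n=\PC_{2n}$.
\end{thrm}

The proof rests on three properties of $\ZC_n$.

\begin{lemma}\label{lem:cyl}
\emph{(i)} The vector $\ZC_n$ satisfies \eqref{exch} for $i<n$.

\emph{(ii)} It has width $n-1$ in $w_1$.

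\emph{(iii)} At the point \eqref{spec} it equals $F_n\,\vp_n\ZC_{n-1}(v)$.
\end{lemma}
\begin{proof}
(i) By \eqref{fYBE1}, the operator $R_i(x_i-x_{i+1})$ passes through each $C_n(w_j)$ and interchanges $x_i$ with $x_{i+1}$ in it. It then multiplies $\Omega_n$ by $[1+x_i-x_{i+1}]$.

(ii) Follow the auxiliary line of $M_n(w)$, which enters each factor $R_i$ at site $i+1$ and leaves it at site $i$. Its occupation changes exactly when the term $1$ in the second case of \eqref{Rdef} is used. All other terms have width one in $w$. In $C_n(w)$ the line starts occupied and ends empty, so the term $1$ is used an odd number of times.

(iii) Put $w=w_1$. At the point \eqref{spec} we have $w=-x_n=-t$, so the last factor of $M_n(w)$ is the identity and
\begin{equation}
C_n(w)=\vp_n\,D,\qquad\text{where}\qquad D=\ve_1M_{n-1}(w).
\end{equation}
For any $w'$, the fused equation \eqref{fYBE2} and the first identity in \eqref{local} give
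\begin{align}
D\,C_n(w')&=\ve_1\ve_2\,M^{(1)}_{n-1}(w)\,M_{n-1}(w')\,R_n(w'-w)\,\vp_{n+1}\nonumber\\
&=[1+w'-w]\;\ve_1\ve_2\,M^{(1)}_{n-1}(w')\,M_{n-1}(w)\,\vp_{n+1}=[1+w'-w]\;C_{n-1}(w')\,D .
\end{align}
We move $D$ through the rows $w_2,\ldots,w_n$ and use $D\,\Omega_n=\prod_{i<n}[1+w+x_i]\,\Omega_{n-1}$. The accumulated scalar is $\prod_{i<n}[1+w+x_i]\prod_{j>1}[1+w_j-w]$, which equals $F_n$ by \eqref{xw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
For $n=0$ both sides are the pattern without sites. Let $n\ge1$ and $E=\ZC_n-\PC_{2n}$. By Proposition \ref{prop:rec}, Lemma \ref{lem:cyl}(iii) and induction, $E$ vanishes at $w_1=-x_n$. It satisfies \eqref{exch} for $i<n$, so it vanishes at $w_1=-x_i$ for every $i\le n$. Its width in $w_1$ is $n-1$. Hence $E=0$.
\end{proof}

\begin{example}
For $n=2$ the definition \eqref{ZC} has three terms:
\begin{align*}
\ZC_2&=\big([1+u_1-u_3][1+u_2-u_4]+[u_3-u_2][2+u_1-u_4]\big)\,\lp{(())}\\
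&\qquad+[1+u_2-u_3][2+u_1-u_4]\;\lp{()()} .
\end{align*}
The first coefficient factorizes as $[1+u_1-u_2][1+u_3-u_4]=\Delta_4$.
\end{example}

\section{Fused boundary operators and the strip}\label{sec:4}

On the strip each row has to be reflected at a wall. Define the dressed boundary elements by
\begin{equation}\label{Tdef}
T_0(w)=K(w),\qquad T_n(w)=R_n(w-x_n)\,T_{n-1}(w)\,R_n(w+x_n).
\end{equation}
The operator $T_n$ acts on the sites $1,\ldots,n+1$. Dressing preserves the reflection equation (\cite{Skl}; see \cite[Section 2.1]{BR} for this form), so \eqref{YBE} and \eqref{RE} imply
\begin{equation}\label{dRE}
R_n(u-v)\,T_{n-1}(u)\,R_n(u+v)\,T_{n-1}(v)=T_{n-1}(v)\,R_n(u+v)\,T_{n-1}(u)\,R_n(u-v).
\end{equation}
We will use it as the intertwining relation
\begin{equation}\label{flip}
T_{n-1}(v)\;T_n(u)\big|_{x_n=-v}=T_n(u)\big|_{x_n=v}\;T_{n-1}(v).
\end{equation}
The analogue of \eqref{ZC} is
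\begin{equation}\label{ZS}
S_n(w)=\ve_{n+1}\,T_n(w)\,\vp_{n+1},\qquad\quad \ZS_n=S_n(w_1)\,S_n(w_2)\cdots S_n(w_n)\,\Omega_n ,
\end{equation}
and again $\ZS_n$ takes values in $\cL_{2n}$.

\begin{remark}
The fused boundary operator of \cite[Theorem 4.1]{BR} is the triangular product
\begin{equation*}
B=\prod_{j=1\ldots n}^{\rightarrow}R_{n+j-1}(w_1+w_j)\cdots R_{n+1}(w_{j-1}+w_j)\;T_n(w_j).
\end{equation*}
In $\ve_{n+1}^{\,n}B\,(\Omega_n\otimes\pi_0)$ the incoming lines are occupied and the reflected lines must leave empty. Working inwards from the outermost crossing, one sees that each displayed factor $R$ is forced to act by its term $[w_i+w_j]\,p$. This vector is therefore $\prod_{i<j}[w_i+w_j]\,\ZS_n$.
\end{remark}

\begin{thrm}\label{thm:strip}
For all $n\ge0$ and any $\xi$,
\begin{equation}\label{stripformula}
\ZS_n=\prod_{j=1}^n[2w_j]\,\prod_{i=1}^n[\xi+x_i]\;\PS_{2n}.
\end{equation}
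\end{thrm}

As before, we first list the properties that determine the left hand side.

\begin{lemma}\label{lem:strip}
\emph{(i)} The vector $\ZS_n$ satisfies \eqref{exch} for $i<n$, and $\ZS_n/[\xi+x_1]$ is even in $x_1$.

\emph{(ii)} It has width $2n$ in $w_1$ and vanishes at $w_1=0$.

\emph{(iii)} At the point \eqref{spec} it equals $[2w_1][\xi+x_n]\,F_nF'\,\vp_n\ZS_{n-1}(v)$.
\end{lemma}
\begin{proof}
(i) Two uses of \eqref{YBE} give $R_i(x_i-x_{i+1})T_n(w)=(s_iT_n(w))R_i(x_i-x_{i+1})$ for $i<n$, and the exchange relations follow as in Lemma \ref{lem:cyl}. Next, $K(a)$ commutes with $R_2,\ldots,R_n$. By \eqref{flip} with $n=1$, it passes through each $S_n(w_j)$ and changes $x_1=-a$ to $x_1=a$. Site $1$ is occupied in $\ZS_n$ and empty in $\Omega_n$, so
\begin{equation}
[\xi+a]\;\ZS_n\big|_{x_1=-a}=[\xi-a]\;\ZS_n\big|_{x_1=a}.
\end{equation}

(ii) The operator $T_n(w)$ has $2n+1$ factors. As in Lemma \ref{lem:cyl}(ii), an odd number of them contribute $1$ to any term of $S_n(w)$, and the others have width one. By unitarity $T_n(0)$ is a scalar, and $\ve_{n+1}\vp_{n+1}=0$.

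(iii) Put $w=w_1=-x_n$. Then $T_n(w)=R_n(2w)T_{n-1}(w)$, and the second identity in \eqref{local} gives
\begin{equation}
S_n(w)=[2w]\;\vp_n\,\ve_n\,T_{n-1}(w).
\end{equation}
By \eqref{flip} we may move $T_{n-1}(w)$ through the remaining rows, provided that we change $x_n$ from $-w$ to $w$ in each of them. It then multiplies $\Omega_n$ by
\begin{equation}
[\xi-w]\prod_{i<n}[1+w+x_i][1+w-x_i].
\end{equation}
It remains to move $\ve_n$. For any $x_n$ and $w'$, the two identities \eqref{local} give
\begin{align}
\ve_n\,S_n(w')&=[1+w'-x_n]\;\ve_n\,T_{n-1}(w')\,\ve_{n+1}\,R_n(w'+x_n)\,\vp_{n+1}\nonumber\\
&=[1+w'-x_n][w'+x_n]\;S_{n-1}(w')\,\ve_n .
\end{align}
With $x_n=w$ this produces the factor $\prod_{j>1}[1+w_j-w][w_j+w]$. Since $w=-t$, we have
\begin{equation}
\prod_{i<n}[1+w+x_i]\prod_{j>1}[1+w_j-w]=F_n,\qquad \prod_{i<n}[1+w-x_i]\prod_{j>1}[w_j+w]=F',
\end{equation}
and $[\xi-w]=[\xi+t]$ is the required factor $[\xi+x_n]$.
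\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
The case $n=0$ is trivial. Let $n\ge1$ and let $E$ be the difference of the two sides of \eqref{stripformula}. By Proposition \ref{prop:rec}, Lemma \ref{lem:strip}(iii) and induction, $E$ vanishes at $w_1=-x_n$. The right hand side also has the properties (i) and (ii) of the lemma, by (s) and Proposition \ref{prop:unique}. Property (i) carries the zero at $w_1=-x_n$ to all the points $w_1=\pm x_i$. Together with $w_1=0$ this makes $2n+1$ zeros of a function of width $2n$. Hence $E=0$.
\end{proof}

\section{Alternating sign matrices and positivity}\label{sec:5}

We now expand the two fused operators into tilings and derive the main results. Draw each factor $R_i(a)$ of $M_n(w)$ as a square cell. Its incoming sites $i$ and $i+1$ are the south and east sides, and its outgoing sites $i$ and $i+1$ are the west and north sides. The terms of \eqref{Rdef} become seven tiles, named after the sides that they join:
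\begin{equation}\label{tiles}
\begin{array}{ccccccc}
\tile{(0,0)}&
\tile{(.5,0)--(.5,1)}&
\tile{(0,.5)--(1,.5)}&
\tile{(.5,1) arc (180:270:.5)}&
\tile{(.5,0) arc (0:90:.5)}&
\tile{(.5,1) arc (0:-90:.5) (.5,0) arc (180:90:.5)}&
\tile{(.5,1) arc (180:270:.5) (.5,0) arc (0:90:.5)}\\[8pt]
\text{blank}&\text{NS}&\text{EW}&\text{NE}&\text{SW}&\text{NW,\,SE}&\text{NE,\,SW}\\[2pt]
{[1+a]}&{[a]}&{[a]}&1&1&{[a]}&{[1-a]}
\end{array}
\end{equation}
In a \emph{tiling}, neighbouring tiles must agree on whether their common side is occupied. We write $\ell(G)$ for the number of closed loops in a tiling $G$, and $\nu(G)$ for the number of blank tiles.

A \emph{domain wall tiling} is a tiling of the $n\times n$ square whose top and right boundaries are occupied and whose bottom and left boundaries are empty. Label the columns $1,\ldots,n$ from left to right and the rows $n+1,\ldots,2n$ from top to bottom. The ends of the lines are then numbered clockwise, and their pairing is a link pattern $\pi(G)$.

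\begin{prop}\label{prop:tilings}
Give the cell in column $i$ and row $j$ the weights \eqref{tiles} with $a=1+u_i-u_j$, and let $\mathrm{wt}(G)$ be the product of the weights of the tiles of $G$. Then
\begin{equation}\label{inhom}
\PC_{2n}(u_1,\ldots,u_{2n})=\sum_G\mathrm{wt}(G)\,\tau^{\ell(G)}\,\pi(G),
\end{equation}
where $G$ runs over the domain wall tilings.
\end{prop}
\begin{proof}
Expand \eqref{ZC} and use Theorem \ref{thm:cyl}. The pattern $\Omega_n$ is the bottom boundary. In each row, $\vp_{n+1}$ brings in a line from the right and $\ve_1$ keeps the left side empty.
\end{proof}

Let $\ASM_n$ be the set of $n\times n$ alternating sign matrices. These have entries $0,\pm1$, and the non-zero entries of each row and column alternate in sign and sum to $1$. Regard the entries of $A\in\ASM_n$ as cells. Call a vertical side of a cell occupied if the entries to its left in that row sum to $1$. Call a horizontal side occupied if the entries below it in that column sum to $1$. Each cell then has zero, two or four occupied sides. If it has two, join them. If it has four, join north to west and south to east. This is a domain wall tiling, and it defines $\pi(A)$, $\nu(A)$ and $\ell(A)$.

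\begin{thrm}\label{thm:main1}
For all $n\ge1$,
\begin{equation}
\PC_{2n}(0,\ldots,0)=\sum_{A\in\ASM_n}\tau^{\nu(A)+\ell(A)}\,\pi(A).
\end{equation}
In particular, every component is a polynomial in $\tau$ with non-negative integer coefficients.
\end{thrm}
\begin{proof}
At $u=0$ every cell has $a=1$. The blank tile has weight $\tau$, the seventh tile has weight $0$, and the other five have weight $1$. In a tiling by the first six tiles, write $1$ for NE, $-1$ for SW and $0$ elsewhere. Along a row read to the right, or a column read upwards, NE changes empty to occupied, SW changes occupied to empty, and the other tiles change nothing. The boundary conditions thus say precisely that the matrix is in $\ASM_n$. The matrix determines the occupied sides, and these determine the tiles.
\end{proof}

For the strip let $N\ge2$ and $m=\lfloor N/2\rfloor$. Take a rectangle with $m$ columns and $2(N-m)$ rows, and count the rows from the bottom. Let $\cG_N$ be the set of its tilings with the following properties.
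\begin{itemize}
\item Odd rows use the first six tiles of \eqref{tiles}. Even rows use their mirror images in a vertical axis.
\item The top boundary and the right ends of the odd rows are occupied. The bottom boundary and the right ends of the even rows are empty.
\item For even $N$ the left boundary is empty. For odd $N$ it has exactly one occupied side, which belongs to an odd row.
\end{itemize}
Number the $N$ occupied sides on the top and right boundaries clockwise, starting from the top left. They are paired by a link pattern $\pi(G)$, in which a line ending on the left boundary gives the unpaired site.

The set $\cG_{2n}$ is in bijection with the vertically symmetric matrices in $\ASM_{2n+1}$. To see this, write $1$ for a single turn that touches the north side of its cell, $-1$ for one that touches the south side, and $0$ elsewhere. Read from the right, the non-zero entries of a row alternate and begin with $1$. They sum to $1$ in the odd rows and to $0$ in the even rows. This describes the part of a vertically symmetric matrix lying to the right of its central column $1,-1,\ldots,1$ and above its last row.

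\begin{thrm}\label{thm:main2}
For all $N\ge2$,
\begin{equation}
\PS_{N}(0,\ldots,0)=\sum_{G\in\cG_N}\tau^{\nu(G)+\ell(G)}\,\pi(G).
\end{equation}
In particular, every component is a polynomial in $\tau$ with non-negative integer coefficients.
\end{thrm}
\begin{proof}
We use Theorem \ref{thm:strip} with $\xi=-1$, $u_1=x$ and $u_2=\cdots=u_{2n}=0$. Then all $w_j=1$, and $K(1)=-\tau Q$, where $Q$ projects onto the patterns with site $1$ empty. The scalar in \eqref{stripformula} is $(-\tau)^n[1-x]$. Therefore
\begin{equation}\label{onepar}
[1-x]\;\PS_{2n}(x,0,\ldots,0)=\big(\ve_{n+1}\,R_n(1)\cdots R_2(1)\;H(x)\;R_2(1)\cdots R_n(1)\,\vp_{n+1}\big)^n\,\Omega_n,
\end{equation}
where $H(x)=R_1(1-x)\,Q\,R_1(1+x)$.

\smallskip
\noindent{\it Case 1: $N=2n$.} Put $x=0$. In each factor of \eqref{onepar}, the product to the right of $Q$ is an odd row. The product to the left of $Q$ is an even row, because its auxiliary line runs from west to east and its tiles are therefore mirrored. The projector $Q$ makes the left ends of both rows empty. Expanding gives the sum over $\cG_{2n}$.

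\smallskip
\noindent{\it Case 2: $N=2n-1$.} Identify $\cL_{2n}$ with $\cL_{2n-1}$ by deleting site $1$. We claim that
\begin{equation}\label{limit}
\PS_{2n-1}(u_2,\ldots,u_{2n})=\lim_{q^{x}\to\infty}\;\frac{\PS_{2n}(x,u_2,\ldots,u_{2n})}{(-[x]^2)^{n-1}} .
\end{equation}
The limit exists because $\PS_{2n}$ has width $2n-2$, and it satisfies the exchange relations. Since $[a+x][a-x]=[a]^2-[x]^2$, its $\pi_0$-component is $\Delta_{2n-1}\Delta'_{2n-1}$. So \eqref{limit} follows from Proposition \ref{prop:unique}.

On the sites $1$ and $2$ we have
\begin{equation}
H(x)=\begin{cases}
0&\text{if both are occupied},\\
[1+x][1-x]+[1+x]\,p_1&\text{if only site $1$ is occupied},\\
1+[1-x]\,p_1&\text{if only site $2$ is occupied},\\
[2+x][2-x]&\text{if both are empty}.
\end{cases}
\end{equation}
In \eqref{onepar}, site $1$ starts empty and ends occupied, so the term $[1-x]p_1$ is used at least once. Divide by $[1-x](-[x]^2)^{n-1}$ and let $q^x\to\infty$. A contribution survives only if each of the other $n-1$ factors $H(x)$ acts by $[1+x][1-x]$ or by $[2+x][2-x]$. The normalized weight of the first column then tends to $1$.

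In those $n-1$ pairs of rows, site $2$ is empty both before and after $H(x)$. In the remaining pair a line arrives along the odd row and becomes attached to site $1$, while the even row starts empty. Removing the first column leaves exactly the tilings in $\cG_{2n-1}$, with the stated weights and link patterns.
\end{proof}

\subsection{Some applications}

Let $q=e^{i\pi/3}$, so that $\tau=1$. Then $\PC_{2n}$ is the ground state of the inhomogeneous $O(1)$ loop model on the cylinder \cite{DZ1}. The two tiles with four occupied sides have total weight $[a]+[1-a]=[1+a]$. Summing \eqref{inhom} over link patterns therefore gives the domain wall partition function of the six-vertex model with weights $[1+a]$, $[a]$ and $1$. This is the sum rule of \cite{DZ1}, and Proposition \ref{prop:tilings} refines it to the individual components, with all $2n$ spectral parameters present.

At $\tau=1$ and $u=0$ the components are known to count fully packed loop configurations by link pattern \cite{CS1}. Comparison with Theorem \ref{thm:main1} gives the following.

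\begin{crl}\label{crl:fpl}
For each link pattern $\pi$ of size $2n$, the number of $A\in\ASM_n$ with $\pi(A)=\pi$ equals the number of fully packed loop configurations on the $n\times n$ grid with link pattern $\pi$.
\end{crl}

For general $\tau$, the sum of the components of $\PC_{2n}(0,\ldots,0)$ was shown in \cite{DZ3,Zei} to equal the right hand side of \eqref{tsscpp} below. That expression is the $\tau$-weighted enumeration of totally symmetric self-complementary plane partitions. We thus obtain the corresponding statistic on alternating sign matrices.

\begin{crl}
For all $n\ge1$,
\begin{equation}\label{tsscpp}
\sum_{A\in\ASM_n}\tau^{\nu(A)+\ell(A)}=\sum_{0\le r_0<\cdots<r_{n-1}}\;\det_{0\le i,j<n}\left(\tau^{2i-r_j}\binom{i}{2i-r_j}\right).
\end{equation}
\end{crl}

Positivity also survives when the last spectral parameter is left free.

\begin{crl}
Let $c(A)$ be the column of the entry $1$ in the bottom row of $A$, and put $y=[2-u]/(\tau[1-u])$. Then
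\begin{equation}
\PC_{2n}(0,\ldots,0,u)=[1-u]^{n-1}\sum_{A\in\ASM_n}y^{\,c(A)-1}\,\tau^{\nu(A)+\ell(A)}\,\pi(A).
\end{equation}
\end{crl}
\begin{proof}
In \eqref{inhom} the bottom row has $a=1-u$. It consists of $c(A)-1$ blank tiles, one tile NE and $n-c(A)$ tiles EW. All other cells have $a=1$.
\end{proof}

\section{Conclusions}

We have identified the level one qKZ solutions on the cylinder and on the reflecting strip with matrix elements of fused Hecke operators acting on dilute link patterns. At the homogeneous point these matrix elements are sums of monomials in the loop weight, which settles the positivity conjectures for the two geometries. On the cylinder the same formula distributes the six-vertex partition function among the link patterns for arbitrary spectral parameters.

We have not treated the related solutions whose link patterns surround a puncture \cite{KP} or may attach arbitrarily many lines to a boundary \cite{GP}. The solutions of higher rank \cite{DZ2} are another natural target, since the fused relations used here hold in any Hecke module. On the combinatorial side, Corollary \ref{crl:fpl} and the identity \eqref{tsscpp} both ask for bijective proofs.

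\appendix

\section{Some small sizes}

\begin{example}
We write a permutation matrix by listing the columns of its entries $1$ from top to bottom, and denote by $\ast$ the matrix in $\ASM_3$ that contains $-1$. There are no closed loops for $n=3$, and
\begin{equation*}
\begin{array}{c|ccccccc}
A&321&231&\ast&213&132&312&123\\\hline
\pi(A)&\lp{((()))}&\lp{(()())}&\lp{(()())}&\lp{(())()}&\lp{()(())}&\lp{()()()}&\lp{()()()}\\
\nu(A)&0&1&1&2&2&1&3
\end{array}
\end{equation*}
The components of $\PC_6(0,\ldots,0)$ are thus $1$, $2\tau$, $\tau^2$, $\tau^2$ and $\tau+\tau^3$. A closed loop first occurs for $n=4$, in the four central cells of
\begin{equation*}
A=\begin{pmatrix}0&0&1&0\\1&0&-1&1\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad \pi(A)=\lp{()()()()},\quad\nu(A)=3,\quad\ell(A)=1 .
\end{equation*}
\end{example}

\begin{example}
On the strip we mark the unpaired site by a bar. The sets $\cG_3$ and $\cG_4$ have two and three elements, and give
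\begin{equation*}
\PS_3(0,0,0)=\tau\,\lp{()|}+\lp{|()},\qquad\PS_4(0,\ldots,0)=\tau\,\lp{(())}+(1+\tau^2)\,\lp{()()} .
\end{equation*}
For $N=5$ the occupied side of the left boundary lies in row $1$, $3$ or $5$. The three contributions are
\begin{align*}
&\tau^3\,\lp{(())|}+(\tau^2+\tau^4)\,\lp{()()|},\\
&\tau^2\,\lp{()()|}+(2\tau+\tau^3)\,\lp{()|()}+\tau^2\,\lp{|()()},\\
&(1+\tau^2)\,\lp{|()()}+\tau\,\lp{|(())}.
\end{align*}
At $\tau=1$ their sum is the familiar ground state $(1,3,3,3,1)$.
\end{example}

\section{List of notation}

\begin{center}
\begin{tabular}{lll}
{\it Section 2}&$\cL_N$, $\cD_N$&spans of link patterns and of dilute link patterns\\
&$R_i(u)$, $K(u)$&bulk and boundary elements, \eqref{Rdef} and \eqref{RE}\\
&$\vp_i$, $\ve_i$, $\Omega_n$&insertion of an arch, deletion of an empty site, empty pattern\\
&$\PC_N$, $\PS_N$&qKZ solutions on the cylinder and on the strip\\[3pt]
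{\it Section 3}&$x_i$, $w_j$&column and row parameters, \eqref{xw}\\
&$M_n$, $C_n$, $\ZC_n$&bulk operators and their product, \eqref{Mdef} and \eqref{ZC}\\[3pt]
{\it Section 4}&$T_n$, $S_n$, $\ZS_n$&boundary operators and their product, \eqref{Tdef} and \eqref{ZS}\\[3pt]
{\it Section 5}&$\pi$, $\nu$, $\ell$&link pattern, number of blank tiles, number of closed loops
\end{tabular}
\end{center}

\end{document}
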